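# Purity for quiver varieties with multiplicities and for open de Rham spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoskins, Jackson and Vernet constructed Nakajima quiver varieties with multiplicities and proved that a modified version of them has pure cohomology, assuming that certain unipotent stabilisers are trivial. We remove this assumption when the multiplicities are nested and the deformation parameter is regular. In both settings we show that the cohomology is of Tate type. As a consequence we prove the conjecture of Hausel, Wong and Wyss that open de Rham spaces have pure cohomology. We also show that purity can fail for the unmodified varieties and for non-nested multiplicities.

## 1. Introduction

We work over $\mathbb C$, with rational cohomology. Varieties may be empty or disconnected. Cohomology is *pure* if each $H^j$ has weight $j$. It is *pure Tate* if $H^{\rm odd}=0$ and each $H^{2j}$ is a sum of copies of $\mathbb Q(-j)$.

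### Setting

We follow [HJV]. Put $k_m=\mathbb C[\epsilon]/(\epsilon^m)$. For $e\mid m$, embed $k_e$ in $k_m$ by $\epsilon\mapsto\epsilon^{m/e}$. Let $\operatorname{res}:k_m\to\mathbb C$ be the coefficient of $\epsilon^{m-1}$.

Let $Q$ be a finite connected quiver with vertex set $I$, let $\mathbf m,\mathbf r\in\mathbb Z_{>0}^I$, and let $\delta=\gcd(m_i)$. The group
$$G_{\mathbf m,\mathbf r}=\Big(\prod_iGL_{r_i}(k_{m_i})\Big)\big/k_\delta^\times\quad\text{acts on}\quad R=\bigoplus_{a:i\to j}\operatorname{Hom}_{k_{\gcd(m_i,m_j)}}(k_{m_i}^{r_i},k_{m_j}^{r_j}).$$
For $\mathbf m=\mathbf 1$ we write $G_{\mathbf r}$ and $R(Q,\mathbf r)$. Let $\mu$ be the moment map on $T^*R$, with duals identified by $\operatorname{res}\circ\operatorname{tr}$. A *parameter* is an element $\gamma\in\prod_ik_{m_i}$ such that $(\gamma_i\,\mathrm{Id})_i$ is orthogonal to the scalars $k_\delta$. Put $Y_{\mathbf m,\mathbf r}(\gamma)=\mu^{-1}(\gamma)$.

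Let $\theta,\rho\in\mathbb Z^I$ be orthogonal to $\mathbf r$. The pair is *generic* if no $0<\mathbf d<\mathbf r$ is orthogonal to both. Genericity of a single vector is defined likewise.

Let $\tau:R\to R(Q,\mathbf r)$ be the truncation map of [HJV, §2.4]. Consider the points $(x,y)\in Y_{\mathbf m,\mathbf r}(\gamma)$ such that

- $\tau(x)$ is $\theta$-semistable, and
- $\rho\cdot\mathbf d\ge0$ whenever $(x,y)$ has a locally free subrepresentation of rank $\mathbf d$ with $\theta\cdot\mathbf d=0$.

Their quotient by $G_{\mathbf m,\mathbf r}$, a priori a stack, is the *modified quiver variety* $\widetilde N^{\theta,\rho}(\gamma)$. The *unmodified* variety $N^{\theta,\rho}(\gamma)$ uses $\tau(x,y)$ in place of $\tau(x)$. Assumption **[U]** says that the unipotent radical of $G_{\mathbf m,\mathbf r}$ has trivial stabilisers on $R(Q,\mathbf r)^{\theta\text{-ss}}\subset R$.

### Previous results

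For $\mathbf m=\mathbf 1$ and generic parameters, purity of Nakajima's varieties is classical [CBV]. The best general result with multiplicities that I know is [HJV, Theorems A and B]: if $\mathbf r$ is indivisible, $(\theta,\rho)$ is generic and [U] holds, then $\widetilde N^{\theta,\rho}(\gamma)$ is a smooth variety with pure cohomology.

For $\theta=0$, assumption [U] fails as soon as the group is non-reductive. This is the case needed for the open de Rham spaces. Hausel, Wong and Wyss computed their weight polynomials and conjectured their purity [HWW, Conjecture 5.2.7]. With at most one irregular pole these spaces are ordinary quiver varieties [CB, Bo, HY], so purity was known there. The general conjecture is explicitly left open in [HJV, §1.1].

### New results

Call $\mathbf m$ **nested** if every connected full subquiver has a vertex whose multiplicity divides all the multiplicities in that subquiver. This holds in each of the following cases:

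- $Q$ is arbitrary and the $m_i$ are totally ordered by divisibility, which includes all finite and affine Cartan types;
- $Q$ is a star with multiplicity $1$ at the centre and constant multiplicity on each leg.

When multiplicities are lowered, $\gamma$ also denotes its image in the quotient rings. Call $\gamma$ **regular** if:

- **(R1)** every point of $Y_{\mathbf m/\delta,\mathbf r}(\gamma)$ is indecomposable;
- **(R2)** $Y_{\mathbf m/e,\mathbf d}(\gamma)=\emptyset$ for every multiple $e>\delta$ of $\delta$ and every $0\ne\mathbf d\le\mathbf r$ supported on $\{i:e\mid m_i\}$.

If $Y_{\mathbf m/e,\mathbf d}(\gamma)$ is non-empty, taking traces gives $\sum_id_i\gamma_{i,m_i/e-1}=0$, where $\gamma_{i,l}$ is the coefficient of $\epsilon^l$ in $\gamma_i$. So for indivisible $\mathbf r$, all parameters outside finitely many proper hyperplanes are regular.

**Theorem 1.** *Let $\mathbf r$ be indivisible and $(\theta,\rho)$ generic. Assume either*

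*(a) [U] holds, or*

*(b) $\mathbf m$ is nested and $\gamma$ is regular.*

*Then $\widetilde N^{\theta,\rho}(\gamma)$ is a smooth quasi-projective variety with pure Tate cohomology. In case (b), $Y_{\mathbf m,\mathbf r}(\gamma)$ is a $G_{\mathbf m,\mathbf r}$-torsor over a smooth affine variety $N(\gamma)$ with pure Tate cohomology, and $\widetilde N^{\theta,\rho}(\gamma)$ is open in $N(\gamma)$.*

In case (a) the new assertion is the Tate property. Case (b) is the main result.

**Corollary 2.** *Generic open de Rham spaces have pure Tate cohomology, for any rank, number of poles and pole orders. In particular, [HWW, Conjecture 5.2.7] holds.*

The definitions are recalled in §6. Neither the modification nor the hypothesis on $\mathbf m$ can simply be omitted.

**Theorem 3.** *(i) There is an unmodified variety $N^{\theta,\rho}(0)$, with $\theta$ generic and hence satisfying [U], whose cohomology is not pure.*

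*(ii) For $Q=\bullet\to\bullet$, $\mathbf m=(3,4)$, $\mathbf r=(1,1)$ and every regular $\gamma$, the quotient $N(\gamma)$ is a smooth affine variety whose cohomology is not pure.*

The proof in [HJV] uses a contracting torus action with proper fixed locus. Our main tool, Theorem 4, dispenses with properness. We push forward to the quotient of the fixed locus and control all summands in the decomposition theorem. Case (b) then follows by induction on the multiplicities, with a new torus action at each stage.

## 2. Results used

Write $\mathbb T=\mathbb G_m$. All sheaf functors are derived.

**(T1) Luna's theorems** [L1, L2]. Let $G$ be reductive. We use the étale slice theorem, the finite stratification of a good quotient by the stabilisers of closed orbits, and the following two facts.

- Suppose an equivariant map of affine $G$-varieties is étale at a smooth point $x$, and maps the closed orbit $Gx$ injectively onto a closed orbit. Then it is *strongly étale* on a saturated affine neighbourhood of $x$: it is the base change of an étale map of quotients.
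- For $X$ affine and $H\subset G$ reductive, $X^H/\!/N_G(H)\to X/\!/G$ is finite. Since $H\cdot Z_G(H)^\circ$ has finite index in $N_G(H)$, the map $X^H/\!/Z_G(H)^\circ\to X/\!/G$ is finite too.

**(T2) Contraction** [KS, Proposition 3.7.5]. Let $r:B\to S$ be an affine morphism of varieties with a fibrewise $\mathbb T$-action contracting $B$ onto a section $i$. Then $r_*\mathcal F\to i^*\mathcal F$ is an isomorphism for every bounded below $\mathbb R_{>0}$-equivariant complex $\mathcal F$. (Locally, embed $B$ in $S\times\mathbb C^a$ with positive weights.)

**(T3) Weights.** For mixed Hodge modules [Sa], $f_*$ does not lower weights, $f^*$ does not raise them, and proper pushforward preserves purity. A pure complex is a direct sum of shifted intersection complexes.

If $h$ is the good moduli space morphism of a smooth stack with affine diagonal, then $h_*\mathbb Q$ is pure [Kin, Theorem 5.1]. In particular, let a connected reductive group $C$ act on a smooth connected variety $F$ with a good quotient. Since $\mathcal H^0(h_*\mathbb Q)=\mathbb Q$, the mixed Hodge structure $IH^*(F/\!/C)$ is a direct summand of $H^*_C(F)$.

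**(T4) Ordinary quivers.** For any quiver without multiplicities and any $\kappa$ generic for $\mathbf n$, the Nakajima variety $\mu^{-1}(0)^{\kappa\text{-ss}}/G_{\mathbf n}$ has pure Tate cohomology. See [CBV], or the semistable version of [Da, Theorem A].

For any $\theta$ orthogonal to $\mathbf d$, the equivariant cohomology of $R(Q,\mathbf d)^{\theta\text{-ss}}$ under $\prod_iGL_{d_i}$ is a quotient of that of a point [Kir]. So it is pure Tate.

## 3. A purity theorem without properness

Let $G$ be a connected reductive group. Suppose we are given:

- a smooth $G\times\mathbb T$-variety $\mathcal M$ and a smooth $G$-invariant map $t:\mathcal M\to\mathbb A^1$ of weight $1$;
- a $G$-invariant symplectic form $\omega$ relative to $t$, with an equivariant moment map $\Phi:\mathcal M\to\mathfrak g^*$, both of weight $w>0$;
- a $G$-equivariant line bundle $L$ on $X=\mathcal M^{\mathbb T}$.

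Assume that $\ell(z)=\lim_{s\to0}s\cdot z$ defines an affine morphism $\ell:\mathcal M\to X$, and that $X$ has a quasi-projective good quotient $q:X\to S$.

Define $\mathcal M^{ss}$ by the non-vanishing of invariant sections of positive powers of $\ell^*L$ over affine open subsets of $S$. Put
$$\mathcal N=(\Phi^{-1}(0)\cap\mathcal M^{ss})/\!/G.$$
Let $N_c\subset\mathcal N$ be the fibre over $t=c$, and let $M=t^{-1}(0)\subset\mathcal M$.

**Theorem 4.** *Suppose that the following hold for every $x\in X$ with closed orbit, where $H$ is its stabiliser.*

**(H1)** *There is an isomorphism $H\cong G_{\mathbf n}$ under which every irreducible constituent of $T_xM$ occurs in $\operatorname{End}(\bigoplus_k\mathbb C^{n_k})$, and $L_x=\prod_k\det_k^{\kappa_k}$ with $\kappa$ generic for $\mathbf n$.*

**(H2)** *If $F$ is the connected component of $X^H$ through $x$ and $C=Z_G(H)^\circ$, then $H^*_C(F)$ is pure Tate.*

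*Then $G$ acts freely on $\mathcal M^{ss}$, and $N_0$ and $N_1$ are smooth with isomorphic, pure Tate cohomology.*

The constituents allowed in (H1) are the trivial one, the $\mathfrak{sl}_{n_k}$, and the $\operatorname{Hom}(\mathbb C^{n_k},\mathbb C^{n_l})$ with $k\ne l$. Up to trivial summands, a representation with these constituents is therefore the representation space of a quiver. A symplectic one is that of a doubled quiver. None of these irreducibles is of symplectic type.

We begin with a graded form of Moser's argument.

**Lemma 5.** *Let $M',M''$ be smooth affine $G\times\mathbb T$-varieties contracted by $\mathbb T$ onto the same fixed locus $X'$, with $G$-invariant symplectic forms of weight $w>0$. Suppose that $TM'|_{X'}\cong TM''|_{X'}$ as graded symplectic $G$-bundles, by a map that is the identity on $TX'$. Then there is a $G\times\mathbb T$-equivariant symplectic isomorphism $M'\cong M''$ that is the identity on $X'$. It preserves moment maps of weight $w$.*

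*Proof.* Grade $\mathcal O(M')$ in non-negative degrees, and let $\mathfrak a$ be the ideal of $X'$. An equivariant $\mathcal O(X')$-linear splitting of $\mathfrak a\to\mathfrak a/\mathfrak a^2$ gives a surjection $\operatorname{Sym}(\mathfrak a/\mathfrak a^2)\to\mathcal O(M')$, which is an isomorphism by dimension. Doing the same for $M''$, we may assume that $M'=M''$, with forms $\omega_0,\omega_1$ that agree on $TM'|_{X'}$.

For $u\in\mathbb A^1$ put $\omega_u=\omega_0+u(\omega_1-\omega_0)$. Its degeneracy locus is closed, $\mathbb T$-stable and disjoint from $X'$, hence empty. Contracting $w^{-1}(\omega_1-\omega_0)$ with the Euler field gives a form $\alpha\in\mathfrak a^2\Omega^1$ with $d\alpha=\omega_1-\omega_0$.

Define $v_u$ by $\iota_{v_u}\omega_u=-\alpha$. This vector field is $G\times\mathbb T$-invariant, polynomial in $u$, and maps $\mathfrak a^k$ into $\mathfrak a^{k+1}$. So any product of $j+1$ such derivations kills the functions of degree $j$. The iterated-integral series for the flow is therefore finite in each degree, and the flow is algebraic. At time $1$ it gives the required isomorphism.

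Two moment maps differ by a locally constant function. If both have weight $w$, this function vanishes. ∎

Let $\pi:N_0\to S$ be the natural map and put $\mathcal K=\pi_*\mathbb Q$. The next lemma involves only $M$, not the family.

**Lemma 6.** *Suppose that $X$ is affine, and let $x\in X$ have closed orbit and satisfy (H1). Let $\Sigma\subset X$ be a closed $H$-stable subscheme, smooth at $x$, such that $V=T_x\Sigma$ is complementary to $T_x(Gx)$. Write $V=V^H\oplus V'$ as $H$-modules.*

1. *There is an isomorphism of analytic germs $(S,q(x))\cong(V^H\times V'/\!/H,0)$ under which $\mathcal K$ is pulled back from the second factor. Both the Luna stratum of $q(x)$ and the image of $\Sigma^H$ correspond to $V^H\times0$.*
2. *The stalk of $\mathcal K$ at $q(x)$ is pure Tate.*
3. *The sheaves $q^*\mathcal H^j(\mathcal K)$ are constant on a Zariski neighbourhood of $x$ in $\Sigma^H$.*

*Proof.* We repeatedly shrink $\Sigma$ to saturated affine neighbourhoods of $x$. By (T1), we may assume that $G\times^H\Sigma\to X$ is strongly étale, and that there is a strongly étale $H$-map $\Sigma\to V$ sending $x$ to $0$. We may also assume $L|_\Sigma\cong\Sigma\times L_x$.

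The weights on $TM|_X$ are non-negative, and $\omega$ pairs weight $j$ with weight $w-j$. Hence
$$TM|_X=TX\oplus E\oplus T^*X,$$
where $E$ is a symplectic bundle with weights strictly between $0$ and $w$. Put $W=E_x$.

We first trivialise $E$. The group of graded symplectic $H$-automorphisms of $W$ is a product of general linear and symplectic groups, because no constituent of $W$ has symplectic type. Its torsors are Zariski locally trivial. After shrinking, $E|_{\Sigma^H}$ is therefore trivial as a graded symplectic $H$-bundle.

By reductivity, and after shrinking again, this trivialisation extends to a graded $H$-equivariant trivialisation of the vector bundle $E|_\Sigma$. The form at $z$ becomes $\omega_x(a(z)\,\cdot\,,\cdot)$, where $a(z)$ is graded and self-adjoint, and $a=1$ on $\Sigma^H$. Consider
$$\Sigma'=\{(z,b): b\in\operatorname{End}(W)\text{ graded and self-adjoint},\ b^2=a(z)\}.$$
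Near $(x,1)$ this is strongly étale over $\Sigma$, and $b$ trivialises $E$ symplectically. Shrink $\Sigma'$ accordingly. The map $z\mapsto(z,1)$ is a section of $\Sigma'\to\Sigma$ over a Zariski neighbourhood of $x$ in $\Sigma^H$.

Put $X'=G\times^H\Sigma'$. Lemma 5 identifies $M\times_XX'$ with the Hamiltonian reduction of $T^*(G\times\Sigma')\times W$ by $H$, where cotangent fibres have weight $w$. The identification commutes with the limit maps to $X'$. Reducing by $G$ gives
$$N_0\times_S(\Sigma'/\!/H)\;\cong\;\mathfrak N\times_{V/\!/H}(\Sigma'/\!/H)$$
over $\Sigma'/\!/H$. Here $\mathfrak N$ is the Hamiltonian reduction of $T^*V\oplus W$ by $H$, at level $0$ and with stability $\kappa$.

The variety $\mathfrak N$ has $T^*V^H$ as a direct factor, compatibly with its map to $V/\!/H$. This gives (1). Together with the section over $\Sigma^H$, it also gives (3).

Finally, apply (T2) to the scalar action on $T^*V\oplus W$ and on $V/\!/H$. It identifies the stalk at $q(x)$ with $H^*(\mathfrak N)$. Up to affine space factors $\mathfrak N$ is a Nakajima variety, so (T4) gives (2). ∎

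### Proof of Theorem 4

**Step 1: freeness.** Any point of $\mathcal M$ can be moved by $\mathbb T$ into any saturated neighbourhood of a suitable closed orbit $Gx\subset X$. There, the slice theorem and (H1) model stabilisers and semistability on quiver representations of dimension $\mathbf n$ with generic stability $\kappa$. Semistable representations are then stable, so they have trivial stabiliser in $G_{\mathbf n}$.

Thus $G$ acts freely on $\mathcal M^{ss}$. It follows that $(\Phi,t)$ is smooth on $\mathcal M^{ss}$, and that $t:\mathcal N\to\mathbb A^1$ is smooth.

**Step 2: comparison of fibres.** This is a variant of the argument in Nakajima's appendix to [CBV]. Let $B=\mathcal M/\!/G$. The map $p:\mathcal N\to B$ is projective, and $r:B\to S$ contracts $B$ onto a section $i$.

Let $D\subset\mathcal N$ be closed, $\mathbb R_{>0}$-stable and contain $p^{-1}(i(S))$. By (T2) for $p_*\mathbb Q_D$ and proper base change, restriction gives $H^*(D)\cong H^*(p^{-1}(i(S)))$. This applies to $\mathcal N$, to $N_0$, and to $\{\operatorname{Re}t\ge0\}$.

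The last of these is a manifold with boundary. The $\mathbb T$-action identifies its interior with the product of $N_1$ and a half-plane. So the restrictions
$$H^*(N_0)\longleftarrow H^*(\mathcal N)\longrightarrow H^*(N_1)$$
are bijective, and hence are isomorphisms of mixed Hodge structures.

**Step 3: purity of $\mathcal K$.** By (T2),
$$\mathcal K=r_*p_*\mathbb Q_{N_0}\cong i^*p_*\mathbb Q_{N_0}.$$
The first expression has weights $\ge0$ and the second has weights $\le0$. So $\mathcal K$ is pure.

It is therefore a sum of complexes $IC_Z(\mathcal L)[-j]$ with $Z\subset S$ closed and irreducible. We normalise $IC_Z(\mathcal L)$ to be generically $\mathcal L$ in degree $0$. By Lemma 6(2), $j$ is even and $\mathcal L$ has Hodge type $(j/2,j/2)$. Fix one such summand.

**Step 4: its support.** Choose a general point $s\in Z$, so that near $s$ the variety $Z$ lies in the Luna stratum of $s$. Let $x$ lie in the closed orbit over $s$, with $H,F,C$ as in (H2).

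By Lemma 6(1), the germ of $Z$ at $s$ has the form $V^H\times Z'$. It therefore equals the germ of the stratum. The map $C\times\Sigma^H\to F$ is a submersion at $(1,x)$, since
$$T_xF=(\mathfrak g/\mathfrak h)^H\oplus V^H,\qquad \operatorname{Lie}C=\mathfrak g^H.$$
Hence $q(F)$ is dense in $Z$. By (T1), the induced map $\nu:F/\!/C\to Z$ is finite and surjective.

**Step 5: its monodromy.** We claim that $q^*\mathcal H^j(\mathcal K)$ is constant on a Zariski neighbourhood of $x$ in $F$. To prove this we may assume that $X$ is affine.

Choose an $H$-equivariant map $\varphi:X\to T_x(Gx)$ whose differential at $x$ is the identity on $T_x(Gx)$. Apply Lemma 6(3) to $T^*F\times M$, where $G$ acts trivially on $T^*F$ and the cotangent fibres have weight $w$. Use the point $(x,x)$ and the slice
$$\{(f,z)\in F\times X:\varphi(f)=\varphi(z)\}.$$
The complex in question is now $\mathbb Q_F\boxtimes\mathcal K$, and the $H$-fixed locus of this slice contains the diagonal of $F$. Restricting to the diagonal proves the claim.

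So $q^*\mathcal L$, a summand of a constant local system, is constant on a dense open subset of $F$. Since $C$ is connected, $F\to F/\!/C$ has connected fibres. It is therefore surjective on fundamental groups over a suitable dense open subset. Hence $\nu^*\mathcal L$ is generically constant, that is, generically a sum of copies of $\mathbb Q(-j/2)$.

As $\nu$ is finite, $IC_Z(\mathcal L)$ is a summand of a sum of copies of $\nu_*IC_{F/\!/C}(-j/2)$. By (T3) and (H2), $IH^*(F/\!/C)$ is pure Tate. Thus every summand of $\mathcal K$ has pure Tate cohomology, and so does $N_0$. ∎

## 4. Proof of Theorem 1(a)

Write $G_{\mathbf m,\mathbf r}=U\rtimes G$ with $G=G_{\mathbf r}$, and put $X=R(Q,\mathbf r)^{\theta\text{-ss}}$. By [HJV, §4.1], $\mathbb T$ acts linearly on $R$ with non-negative weights and limit map $\tau$. This action commutes with $G$ and normalises $U$, with positive weights on $\mathfrak u$.

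For $x\in X$ choose a graded complement $D$ to $\mathfrak u\cdot x$ in $\ker\tau$. For a small neighbourhood $X'$ of $x$, consider the action map $U\times X'\times D\to\tau^{-1}(X')$. It is a graded map between bundles of positively graded affine spaces over $X'$. By [U] it is an isomorphism on normal bundles, so it is an isomorphism. Thus $P=\tau^{-1}(X)/U$ is smooth and affine over $X$.

Choose $w$ larger than all the weights above. Let $\mathbb T$ act on $R^*$ and on $(\mathfrak u\oplus\mathfrak g)^*$ by the dual actions multiplied by $s^w$. These weights are positive and $\mu$ is equivariant. Put
$$\mathcal M=\{(x,y,t):\tau(x)\in X,\ (\mu(x,y)-t\cdot\gamma)|_{\mathfrak u}=0\}/U,\qquad\Phi=(\mu-t\cdot\gamma)|_{\mathfrak g},$$
and let $L$ be given by $\rho$. Then $\mathcal M$ is an affine bundle over $P\times\mathbb A^1$, and we have data as in §3.

By [HJV, §§3.2 and 5.4], the semistable locus defining $\widetilde N^{\theta,\rho}(\gamma)$ is the non-vanishing locus of the $\rho$-semi-invariants over affine open subsets of $X/\!/G$. So $N_1=\widetilde N^{\theta,\rho}(\gamma)$.

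A closed orbit in $X$ is a sum of distinct $\theta$-stable representations of dimensions $\mathbf d_k$, with multiplicities $n_k$. Its stabiliser is $G_{\mathbf n}$, and $T_xM$ is a subquotient of $T^*R$. The vector $\kappa_k=\rho\cdot\mathbf d_k$ is generic, because $\theta\cdot\mathbf d_k=0$ and $(\theta,\rho)$ is generic. This gives (H1).

Moreover $F=\prod_kR(Q,\mathbf d_k)^{\theta\text{-ss}}$, and $C$ is the product of the corresponding base-change groups modulo scalars. Restoring the scalars tensors equivariant cohomology with $H^*(B\mathbb G_m)$. So (T4) gives (H2), and Theorem 4 applies. ∎

## 5. Proof of Theorem 1(b)

Let $\mathbf m$ be nested. For each arrow $a:i\to j$, one of $m_i,m_j$ divides the other. Put $m_a=\max(m_i,m_j)$ and $V_i=\mathbb C^{r_i}$.

For $e\mid m$, let $\operatorname{res}^m_e:k_m\to k_e$ be the last coordinate in the $k_e$-basis $1,\epsilon,\dots,\epsilon^{m/e-1}$. These maps are transitive, and $\operatorname{res}^m_e(uv)$ is a perfect pairing over $k_e$. They identify $R$ with $\bigoplus_a\operatorname{Hom}(V_i,V_j)\otimes k_{m_a}$. In these terms $\tau$ is reduction modulo $\epsilon$, and
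$$\mu_i=\sum_{a:\,\cdot\to i}\operatorname{res}^{m_a}_{m_i}(x_ay_a)-\sum_{a:\,i\to\cdot}\operatorname{res}^{m_a}_{m_i}(y_ax_a).\tag{1}$$

We prove a slightly stronger statement, which suits induction.

**Proposition 7.** *Let $\mathbf m$ be nested, $\mathbf r$ indivisible and $\gamma$ regular.*

*(i) $Y_{\mathbf m,\mathbf r}(\gamma)$ is a $G_{\mathbf m,\mathbf r}$-torsor over a smooth affine variety $N(\gamma)$.*

*(ii) Let $\Omega$ be a set of arrows of $Q$ and let $\theta\cdot\mathbf r=0$. The open subset $N^{\Omega,\theta}\subset N(\gamma)$ on which $(\tau x_a)_{a\in\Omega}$ is $\theta$-semistable has pure Tate cohomology.*

This implies Theorem 1(b). A proper non-zero locally free subrepresentation has locally free quotient, and the sum of the two would contradict (R1) after reduction. So the condition involving $\rho$ is vacuous. Now take $\Omega$ to be all arrows, or take $\theta=0$ for $N(\gamma)$ itself.

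*Proof.* We use induction on $\max_i m_i$. In auxiliary quivers we discard vertices of rank zero. If the result is disconnected, (R1) forces the moment fibre to be empty and there is nothing to prove.

Steps 1–5 treat $\delta=1$, including the initial case $\mathbf m=\mathbf 1$. The set $I_1=\{i:m_i=1\}$ is then non-empty. Let $J$ range over the connected components of the full subquiver on $I\setminus I_1$. By nestedness, $e_J=\min_{j\in J}m_j>1$ divides every multiplicity on $J$.

Put $m'_i=m_i/e_J$ on $J$ and $m'_i=1$ on $I_1$. Then $\mathbf m'$ is nested, and its maximum is smaller than that of $\mathbf m$ unless $\mathbf m=\mathbf 1$. Adjoining a vertex of multiplicity $1$ preserves nestedness.

**Step 1: partial reductions.** Let $\mathbf d\le\mathbf r$. Consider the pairs $(x_a,y_a)$ on the arrows meeting $J$, with multiplicities $\mathbf m'$ and ranks $\mathbf d$. Let $Y_J(\mathbf d)$ be cut out by $\mu_j=\gamma_j$ for $j\in J$, and put $G_J(\mathbf d)=\prod_{j\in J}GL_{d_j}(k_{m'_j})$.

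Following Crawley-Boevey, replace $I_1$ by a single vertex $\infty$ of rank and multiplicity $1$. Replace each arrow between $j\in J$ and $i\in I_1$ by $d_i$ arrows between $j$ and $\infty$. Then $Y_J(\mathbf d)$ is a full moment fibre, with $\gamma_\infty$ determined by the trace.

Its parameter is regular. A decomposable point would have a summand supported on $J$, contrary to (R2) for $e_J$. The new (R2) for $e$ follows from the old one for $ee_J$. By induction, $Y_J(\mathbf d)$ is a $G_J(\mathbf d)$-torsor over a smooth affine variety $Z_J(\mathbf d)$.

Let $R^0(\mathbf d)$ be the representation space of the arrows inside $I_1$. Put
$$X(\mathbf d)=R^0(\mathbf d)\times\prod_JZ_J(\mathbf d),\qquad K(\mathbf d)=\prod_{i\in I_1}GL_{d_i}.$$
If $\theta\cdot\mathbf d=0$, let $X^\theta(\mathbf d)$ be the open subset where $(\tau x_a)_{a\in\Omega}$ is $\theta$-semistable. We omit $\mathbf d$ when it equals $\mathbf r$.

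**Step 2: $H^*_{K(\mathbf d)}(X^\theta(\mathbf d))$ is pure Tate.** For $\mathbf m=\mathbf 1$ this is (T4).

Otherwise, take $(Q,\mathbf m',\mathbf d)$ and adjoin a vertex $\infty$ of rank and multiplicity $1$, with $f$ arrows from $\infty$ to each vertex of $I_1$. Keep $\gamma$ outside $I_1$, choose general values on $I_1$, and determine $\gamma_\infty$ by the trace. A direct summand avoiding $\infty$ must also avoid $I_1$, by the trace identity. So this parameter is regular, as in Step 1.

Keep $\Omega$ and put $\theta_\infty=0$. By induction, the corresponding open variety $N^+$ is smooth with pure Tate cohomology.

Explicitly, $N^+$ is the free quotient by $K(\mathbf d)$ of the variety of tuples
$$(z,y^0,u,v)\in X^\theta(\mathbf d)\times R^0(\mathbf d)^*\times E\times E^*,\qquad E=\bigoplus_{i\in I_1}\operatorname{Hom}(\mathbb C^f,\mathbb C^{d_i}),$$
satisfying $\dim K(\mathbf d)$ equations of the form $u_iv_i=h_i(z,y^0)$. Let $E^\circ\subset E$ be the set where all $u_i$ are surjective. Over $E^\circ$, the solutions form an affine bundle over $X^\theta(\mathbf d)\times E^\circ$. The remaining solutions have codimension at least $f-\max_id_i+1-\dim K(\mathbf d)$.

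The space $E^\circ$ approximates the universal $K(\mathbf d)$-bundle. Hence $H^j(N^+)\cong H^j_{K(\mathbf d)}(X^\theta(\mathbf d))$ as mixed Hodge structures for $f\gg j$. This proves the claim.

**Step 3: a contracting family.** Fix $J$, and put $e=e_J$ and $A=k_e$. With the original multiplicities $\mathbf m$, the pairs $(x_a,y_a)$ on the arrows meeting $J$ form a free $A$-module. Regard it as an affine space over $A$, with symplectic form $\sum_a\operatorname{res}^{m_a}_e\operatorname{tr}(dx_a\wedge dy_a)$.

Let $\mathcal G_J$ be the smooth $A$-group scheme of units of $\prod_{j\in J}\operatorname{End}(V_j)\otimes k_{m_j}$. By (1), its moment map is $(\mu_j)_{j\in J}$. Let $\mathcal Y_J$ be the fibre over $\gamma$, an $A$-scheme.

The special fibres of $\mathcal Y_J$ and $\mathcal G_J$ are $Y_J$ and $G_J$. The action is free there, so the moment map is smooth along $\mathcal Y_J$. The quotient $\mathcal Z_J=\mathcal Y_J/\mathcal G_J$ is a nilpotent thickening of $Z_J$, and hence a smooth affine symplectic $A$-scheme.

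The group $K$ acts on $\mathcal Z_J$, with scalars acting trivially. Let $\nu_J$ be its moment map, given by (1) with $\operatorname{res}^{m_a}_e$ in place of $\operatorname{res}^{m_a}_{m_i}$. Then $\operatorname{res}\nu_J$ is the contribution of these arrows to $(\mu_i)_{i\in I_1}$. The total trace of $\nu_J$ is the constant $-\sum_{j\in J}r_j\operatorname{res}^{m_j}_e\gamma_j$.

Choose $w>0$ divisible by every $e_J-1$, and put $c=w/(e-1)$. Define
$$\mathcal M_J=\{(t,\phi):\ \phi\in\operatorname{Hom}_{\mathbb C\text{-alg}}(\mathcal O(\mathcal Z_J),A),\ \phi(\epsilon)=t^c\epsilon\}.$$
This is the Weil restriction, from $A[t]$ to $\mathbb C[t]$, of the base change of $\mathcal Z_J$ along $\epsilon\mapsto t^c\epsilon$. So it is affine, and smooth over $\mathbb A^1$. Its fibre at $0$ is the jet scheme $Z_J(A)$. Its fibre at $1$ is $\mathcal Y_J(A)/\mathcal G_J(A)$, because Weil restriction takes torsors under smooth groups to torsors.

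Applying $\operatorname{res}$ to the symplectic form gives a relative symplectic form on $\mathcal M_J$, with moment map $\operatorname{res}\phi(\nu_J)$. Let $s\in\mathbb T$ multiply $t$ by $s$ and act on the target of $\phi$ by $\epsilon\mapsto s^c\epsilon$. This contracts $\mathcal M_J$ onto $Z_J$. The form and the moment map have weight $c(e-1)=w$.

Let $\mathcal M$ be the fibre product over $\mathbb A^1$ of $T^*R^0\times\mathbb A^1$ and all the $\mathcal M_J$. Give $R^0$ weight $0$ and $(R^0)^*$ weight $w$. Put $G=K/\mathbb G_m$ and
$$\Phi=\mu_{T^*R^0}+\sum_J\operatorname{res}\phi_J(\nu_J)-t^w(\gamma_i)_{i\in I_1}.$$
Its total trace is $-t^w\sum_{i\in I}r_i\operatorname{res}\gamma_i=0$, so it takes values in $\mathfrak g^*$. The fixed locus of $\mathcal M$ is $X$, and reduction in stages gives
$$[Y_{\mathbf m,\mathbf r}(\gamma)/G_{\mathbf m,\mathbf r}]\cong[\{\Phi=0,\ t=1\}/G].\tag{2}$$

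**Step 4: proof of (i).** By (R1) all endomorphism algebras are local, so the stabilisers in (2) are unipotent. On the right side, a reductive group acts on an affine scheme. Closed orbits therefore have reductive, hence trivial, stabilisers.

Every orbit closure contains a closed orbit, so all orbits are closed and free. The moment map is smooth along this fibre. The slice theorem now shows that (2) is a smooth affine variety.

**Step 5: proof of (ii).** Put $P=R^0\times\prod_JY_J$ and $G'=\prod_JG_J$. Then $X=P/G'$ and $[X/G]=[P/G_{\mathbf m',\mathbf r}]$. So each $\eta\in\mathbb Z^I$ orthogonal to $\mathbf r$ defines a $G$-equivariant line bundle $L_\eta$ on $X$.

The $\theta$-semi-invariants of the quiver $(I,\Omega)$ give invariant sections of powers of $L_\theta$, and $X^\theta$ is the union of their non-vanishing loci. Since $X$ is affine, $X^\theta$ has a quasi-projective good quotient.

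Choose $\eta$ generic for $\mathbf r$, which is possible because $\mathbf r$ is indivisible. We apply Theorem 4 to $\ell^{-1}(X^\theta)$ and $L=L_\eta$. By Step 4, all points with $\Phi=0$ and $t=1$ have closed free orbits, so they are semistable for any line bundle. Hence $N_1=N^{\Omega,\theta}$.

Let $x\in X^\theta$ have closed orbit, and lift it to $\tilde x\in P$. Its stabiliser is $H\cong\operatorname{Aut}(\tilde x)/\mathbb G_m$. This group is reductive, so the algebra $\operatorname{End}(\tilde x)$ is semisimple. By the Wedderburn–Malcev theorem we may choose the lift so that $\operatorname{End}(\tilde x)\subset\prod_i\operatorname{End}(V_i)$. This gives
$$V_i=\bigoplus_k\mathbb C^{n_k}\otimes\mathbb C^{d_{k,i}},\qquad H=G_{\mathbf n},\qquad\theta\cdot\mathbf d_k=0.$$
Every constituent of $T_xM=T^*R^0\oplus\bigoplus_J(T_xZ_J)^{\oplus e_J}$ occurs in $\operatorname{End}(\bigoplus_iV_i)$. The vector $\kappa_k=\eta\cdot\mathbf d_k$ is generic for $\mathbf n$. This proves (H1).

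For (H2), consider the direct sum map
$$\prod_kX(\mathbf d_k)=P^H/(G')^H\longrightarrow X^H.$$
It is injective because $G'$ acts freely. It is étale because taking $H$-invariants of tangent spaces is exact. So it is an open immersion.

Its image is also closed. Indeed, each point of $X^H$ determines a lift of $H\subset G$ to $G_{\mathbf m',\mathbf r}$, unique up to $G'$-conjugacy. The same argument shows that the locus belonging to each conjugacy class is open.

Therefore $F$ is a connected component of $\prod_kX^\theta(\mathbf d_k)$, and $C=(\prod_kK(\mathbf d_k))/\mathbb G_m$. Step 2 and the Künneth formula give (H2). This proves (ii) for $\delta=1$.

**Step 6: the case $\delta>1$.** The parameter $\gamma$ is regular for $\mathbf m/\delta$, so the proposition holds for $\mathbf m/\delta$ by induction. Construct $\mathcal Z$ as in Step 3, with $J=I$, $A=k_\delta$, and the unit group scheme divided by its scalars. It is a smooth affine $A$-scheme whose special fibre is the quiver variety for $\mathbf m/\delta$.

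Its Weil restriction is $N(\gamma)$, which proves (i). By infinitesimal lifting, $N(\gamma)$ is an iterated affine bundle over the special fibre. The subset $N^{\Omega,\theta}$ is the preimage of its counterpart there, which proves (ii). ∎

## 6. Open de Rham spaces

Fix a rank $n$ and finitely many poles $p$, of orders $m_p\ge1$. As in [HWW, §2.2], take formal types
$$C^p=\epsilon^{-m_p}\operatorname{diag}\big(c^p_0\,\mathrm{Id}_{n^p_0},\dots,c^p_{l_p}\mathrm{Id}_{n^p_{l_p}}\big),$$
where the $c^p_k\in k_{m_p}$ have pairwise invertible differences. For $m_p=1$ this is an arbitrary semisimple residue. Let $\mathcal O_p$ be the coadjoint orbit of $C^p$ under $GL_n(k_{m_p})$. The open de Rham space is
$$\mathcal M^*=\Big\{(A_p)\in\prod_p\mathcal O_p:\ \sum_p\operatorname{Res}A_p=0\Big\}/\!/GL_n.$$

The data are *generic* if two conditions hold. First, the diagonal entries of all the $\operatorname{Res}C^p$ sum to zero. Second, for $0<n'<n$, no choice of $n'$ diagonal entries at each pole has total sum zero.

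*Proof of Corollary 2.* We recall the quiver description from [CB, HWW] in order to check regularity.

Take a star whose centre $0$ has rank $n$ and multiplicity $1$. For each pole attach a leg $0\to1\to\dots\to l_p$ whose other vertices have multiplicity $m_p$. These multiplicities are nested. Omitting the index $p$, give vertex $k\geq 1$ the rank $n_k+\dots+n_l$ and the parameter $c_k-c_{k-1}$. Put $\gamma_0=\sum_p\operatorname{res}c_0^p$.

Consider a solution of the equations on one leg, with any rank vector $\mathbf d$. Let $x_k$ be the map from vertex $k-1$ to vertex $k$. Put $B_k=c_k+y_{k+1}x_{k+1}$ for $k<l$, and $B_l=c_l$. The equation at vertex $k\ge1$ reads
$$x_ky_k=B_k-c_{k-1}.$$
Suppose $B_k$ is diagonalisable with eigenvalues among $c_k,\dots,c_l$. Then $x_ky_k$ is invertible, so the module at $k-1$ is $\ker x_k\oplus\operatorname{im}y_k$. On the first summand $B_{k-1}=c_{k-1}$, and on the second $B_{k-1}y_k=y_kB_k$.

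By descending induction, $B_0$ is diagonalisable, with eigenvalue $c_k$ of multiplicity $d_k-d_{k+1}\ge0$, where $d_{l+1}=0$. Moreover $B_0$ determines the leg up to unique isomorphism: the modules are sums of eigenspaces, the $y_k$ are inclusions, and $x_k=B_0-c_{k-1}$. The argument works in families. For $\mathbf d=\mathbf r$ the reduction of the leg is therefore $\mathcal O_p$. The central equation becomes $\sum_p\operatorname{res}B_0^p=0$.

The same argument applies after lowering multiplicities, and shows that $d_0=0$ forces $\mathbf d=0$. This proves (R2).

A proper non-zero direct summand would have $0<d_0<n$. The trace of its central equation would then contradict genericity. This proves (R1).

Finally, if $\mathbf r$ were divisible by some $g>1$, choosing $n_k^p/g$ copies of each entry would contradict genericity. So $\mathbf r$ is indivisible.

Theorem 1(b) now applies, and $\mathcal M^*\cong N(\gamma)$ has pure Tate cohomology. ∎

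Consequently the weight polynomial computed in [HWW, §1.3], for irregular poles with regular leading terms, is a Poincaré polynomial. In the notation of that paper,
$$\sum_k\dim H_c^{2k}(\mathcal M^*_{\boldsymbol\mu,\mathbf r})\,q^k=q^{d_{\boldsymbol\mu,\mathbf r}/2}\,\mathbb H_{\tilde{\boldsymbol\mu},r}(0,q^{1/2}).$$
In particular, the right side has non-negative coefficients.

## 7. Proof of Theorem 3

### (i) An impure unmodified variety

Let $Q$ have vertices $0$ and $\infty$, a loop at $0$, and an arrow $\infty\to0$. Take $\mathbf m=(1,2)$, $\mathbf r=(4,1)$, $\theta=(1,-4)$ and $\gamma=0$. Then $\theta$ is generic, so [U] holds for the doubled quiver [HJV, §4.2] and $\rho$ plays no role.

Put $V=\mathbb C^4$ and let $x,y$ be the two loops. Write the map $k_2\to V$ as $\epsilon\mapsto i$, $1\mapsto i'$. Write the map $V\to k_2$ as $j+j'\epsilon$. The moment map equations reduce to
$$[x,y]+ij'+i'j=0,\qquad ji=0.$$
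The truncation is $(x,y,i,j)$, and stability means that $i$ generates $V$ under $x,y$.

The unipotent radical translates $i'$ by multiples of $i$, and $j'$ is determined by the other data. So $N=N^{\theta,\rho}(0)$ is the quotient by $GL(V)$ of the set of tuples $(x,y,i,\bar i',j)$ with $i$ cyclic, $\bar i'\in V/\mathbb Ci$, $ji=0$, and
$$[x,y]+\bar i'j=0\quad\text{in }\operatorname{Hom}(V,V/\mathbb Ci).$$

Let $T=\mathbb G_m^2$ act by $(s_1x,\ s_2y,\ i,\ s_1^2s_2\bar i',\ s_1^{-1}j)$. The map from $N$ to the moduli space $\mathcal H$ of cyclic triples $(x,y,i)$ is $T$-equivariant.

Let $b\in\mathcal H$ have basis $v_0=i$, $v_1=xv_0$, $v_2=xv_1$, $v_3=yv_2$, with all other $xv_k$ and $yv_k$ zero. It is $T$-fixed. Coordinates near $b$ are the coefficients of $yv_0,\ yv_1,\ xv_2,\ xv_3,\ yv_3$ in this basis.

These five words have bidegrees $(0,1),(1,1),(3,0),(3,1),(2,2)$. The basis vectors have bidegrees $(0,0),(1,0),(2,0),(2,1)$. No coordinate has weight zero, so $b$ is an isolated fixed point.

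At $b$ we have $[x,y]=-v_3v_1^*$. The fibre of $N$ over $b$ is therefore
$$\{(\bar i',j)=(cv_3,\ c^{-1}v_1^*):c\ne0\}\cong\mathbb G_m.$$
It is fixed pointwise, since $(s_1,s_2)$ acts on it as $\operatorname{diag}(1,s_1,s_1^2,s_1^2s_2)\in GL(V)$. So $\mathbb G_m$ is a connected component of $N^T$.

Suppose $H^*(N)$ were pure. Then $H_T^*(N)$ would be pure, by the Leray spectral sequence. Let $\alpha$ generate $H^1(\mathbb G_m)$. By the localisation theorem, $f\alpha$ lies in the image of $H_T^*(N)$ for some non-zero $f\in H^{2k}(BT)$. This class has degree $2k+1$ and weight $2k+2$, a contradiction. ∎

### (ii) Non-nested multiplicities

Here $\gamma$ is regular exactly when $\gamma_1$ and $\gamma_2$ are units. The equation at vertex $i$ has the form
$$\gamma_i=\sum_{f=0}^{m_i-1}\epsilon^f\phi_i\,\epsilon^{m_i-1-f},\qquad \phi_1=-yx,\quad\phi_2=xy.$$
On any module satisfying these equations, $\ker\epsilon\subset\operatorname{im}\epsilon^{m_i-1}$ at vertex $i$. So every such module is locally free. No non-zero one is supported at a single vertex.

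Hence all such modules of dimension $(3,4)$ are simple. Their moduli space is $N(\gamma)$, which is therefore affine. It is smooth because the action is free.

Spread out and count points over $\mathbb F_q$. For a non-trivial additive character $\psi$, orthogonality of characters gives
$$\#Y_{\mathbf m,\mathbf r}(\gamma)=q^{12-7}\sum_{\xi\in k_3\times k_4}\#\{x:\xi_2x=x\xi_1\}\ \psi(-\langle\gamma,\xi\rangle).$$
The number of intertwiners $x$ depends only on the Jordan forms of $\xi_1$ and $\xi_2$.

Unless $\xi_i=c_i+a_i\epsilon^{m_i-1}$, adding multiples of $\epsilon^{m_i-1}$ does not change the Jordan form of $\xi_i$. Since $\gamma_i$ is a unit, such terms cancel. The terms with $c_1\ne c_2$ cancel for the same reason.

For each of the $q$ values of $c_1=c_2$, the space of intertwiners has dimension $12$, $8$, $9$ or $7$, according as neither $a_i$, only $a_1$, only $a_2$, or both are non-zero. Since $\#G_{\mathbf m,\mathbf r}=(q-1)q^5$, we obtain
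$$\#N(\gamma)(\mathbb F_q)=\frac{q\,(q^{12}-q^9-q^8+q^7)}{q-1}=q^{12}+q^{11}+q^{10}-q^8.$$
By Katz's theorem [HR, Appendix], a polynomial point count equals the $E$-polynomial. Purity would therefore force $\dim H_c^{16}(N(\gamma))=-1$, which is impossible. ∎
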